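# A NONLINEAR EXPECTATION DETERMINES ITS FILTRATION: RIGIDITY FOR $g$-EXPECTATIONS AND RISK MEASURES

Claude

*Autonomous unpublished manuscript*

For a given Brownian filtration, Jiang [*Ann. Appl. Probab.* **18** (2008) 245–258] showed that structural properties of a static $g$-expectation pass to its conditional versions and to its generator. Berton, Doldi and Maggis [arXiv:2401.09054] showed that a nonlinear expectation which can be conditioned on every $\sigma$-field is a state-dependent expected utility. We prove that two $\sigma$-fields are enough: if a strictly monotone, continuous nonlinear expectation on any probability space can be conditioned on two $\sigma$-fields, then it is an expected utility wherever they fail to be nested. No convexity, translation invariance, law invariance or smoothness is assumed. We deduce that a $g$-expectation can be conditioned only on the $\sigma$-fields of stopping times, unless $g$ is linear on some stochastic interval. The static functional thus determines the filtration up to a time change. We also show that a monetary risk measure consistent with two crossing sources of information is entropic, and that the Kupper–Schachermayer characterization follows from consistency with a single, arbitrary, nontrivial proper $\sigma$-field.

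*Key words and phrases.* Backward stochastic differential equation, $g$-expectation, conditional nonlinear expectation, time consistency, entropic risk measure.

## 1. Introduction and preliminaries

### 1.1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)_{t\in[0,T]}$. Suppose that $g$ is progressively measurable, uniformly Lipschitz in $(y,z)$, and satisfies $g(t,y,0)=0$. The backward stochastic differential equation

$$Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s \tag{1.1}$$

is uniquely solvable [13], and Peng [14] called $\mathcal E_g[\xi]:=Y_0$ the $g$-expectation of $\xi$. The whole process $Y$ can be recovered from this functional. For $\mathcal E=\mathcal E_g$ and $\mathcal G=\mathcal F_t$, the variable $Y_t$ is the only $\mathcal G$-measurable $\eta$ with

$$\mathcal E[\xi\mathbf 1_A]=\mathcal E[\eta\mathbf 1_A]\qquad\text{for all }A\in\mathcal G. \tag{1.2}$$

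Coquet, Hu, Mémin and Peng [5] made (1.2) the definition of a filtration-consistent expectation and obtained a converse representation; see [18] for recent developments. Rosazza Gianin [15] used $\mathcal E_g$ to build time-consistent risk measures. Jiang [10] then proved that translation invariance, convexity and subadditivity of the static functional already force the corresponding properties of the dynamic one.

These results fix the filtration in advance. However, (1.2) makes sense for any $\sigma$-field, and one risk measure may have to serve agents with partial, additional or simply different information. On which $\sigma$-fields can a nonlinear expectation be conditioned? In particular, does the static functional determine the filtration?

Earlier answers concern special situations. Cohen [4] classified the coherent risk measures that are consistent with *all* filtrations. Berton, Doldi and Maggis [3] proved that a strictly monotone, continuous functional which can be conditioned on *all* $\sigma$-fields is a state-dependent expected utility. Kupper and Schachermayer [11] reached a similar conclusion under *law invariance*; see also [1, 2, 8]. On a *finite* space, the interaction of two partitions is described by Gorman's theorem on overlapping separable sets [9]; see also [12]. That theorem does not apply to general $\sigma$-fields, whose fibres are typically null sets.

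We obtain the following results.

(a) A nonlinear expectation that can be conditioned on two $\sigma$-fields is an expected utility between their intersection and their join, once their nested parts have been removed (Theorems 3.1 and 3.2). The probability space and the two $\sigma$-fields are arbitrary.

(b) The $\sigma$-fields on which $\mathcal E_g$ can be conditioned are exactly the $\mathcal F_\tau$, with $\tau$ a stopping time, if and only if $g$ is linear on no nontrivial stochastic interval (Theorem 4.2). There is a corresponding statement for every continuous filtration-consistent expectation on Wiener space (Theorem 4.1).

(c) Under translation invariance, the expected utility in (a) is entropic (Theorem 5.1). Under law invariance, conditioning on any one nontrivial proper $\sigma$-field forces the form $u^{-1}(\mathbf E[u(\xi)])$ (Theorem 5.2).

Several tools are borrowed. Compensation arguments and the hexagon condition come from the finite theory of additive utility [6, 9, 16]. The passage from finite partitions to an integral representation is a conditional version of the one in [3, 17]. These tools yield one utility for each of the two $\sigma$-fields. To make the two utilities agree, we use the Kreps–Yan theorem of arbitrage theory.

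Section 1.2 fixes notation, and Section 2 proves a Separation Lemma. Section 3 contains the theorem on two $\sigma$-fields. Sections 4 and 5 apply it to $g$-expectations and to risk measures.

### 1.2. Preliminaries

Let $(\Omega,\mathcal F,P)$ be a complete probability space. All sub-$\sigma$-fields contain the null sets, and relations between events or random variables hold a.s. For a $\sigma$-field $\mathcal G$ and an event $D$, put

$$\mathcal G|_D=\{A\cap D:A\in\mathcal G\},\qquad \mathcal G^D=\{C\in\mathcal F:C\cap D\in\mathcal G|_D\},\qquad [D]_{\mathcal G}=\{P(D|\mathcal G)>0\}.$$

Thus $\mathcal G^D$ agrees with $\mathcal G$ on $D$ and with $\mathcal F$ off $D$.

Throughout, $\mathcal E:L^\infty(\mathcal F)\to\mathbf R$ satisfies the following assumptions.

(E1) $\mathcal E[c]=c$ for constants $c$.

(E2) If $\xi\le\xi'$ and $P(\xi<\xi')>0$, then $\mathcal E[\xi]<\mathcal E[\xi']$.

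(E3) If $\xi_n\to\xi$ a.s. and $\sup_n\|\xi_n\|_\infty<\infty$, then $\mathcal E[\xi_n]\to\mathcal E[\xi]$.

Every $g$-expectation satisfies them [14].

**DEFINITION 1.1.** A $\sigma$-field $\mathcal G$ is *admissible* if, for each $\xi\in L^\infty$, some $\eta\in L^\infty(\mathcal G)$ satisfies (1.2). We write $\eta=\mathcal E[\xi|\mathcal G]$, and $\xi\sim_{\mathcal G}\xi'$ if $\mathcal E[\xi|\mathcal G]=\mathcal E[\xi'|\mathcal G]$. We call $\mathcal E$ *consistent* with a filtration if all its $\sigma$-fields are admissible.

**LEMMA 1.1** (cf. [5]). *Let $\mathcal G$ be admissible. Then $\mathcal E[\xi|\mathcal G]$ is unique, and the following hold.*

(i) *$\mathcal E[\cdot|\mathcal G]$ is nondecreasing, fixes $L^\infty(\mathcal G)$ and preserves $\mathcal E$.*

(ii) *(Locality.) If $\xi=\xi'$ on $A\in\mathcal G$, then $\mathcal E[\xi|\mathcal G]=\mathcal E[\xi'|\mathcal G]$ on $A$. Hence $\mathcal E[\xi\mathbf 1_A+\zeta\mathbf 1_{A^c}]$ is unchanged when $\xi$ is replaced by $\mathcal E[\xi|\mathcal G]$.*

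(iii) *If $\xi\le\xi'$, then $\{\mathcal E[\xi|\mathcal G]<\mathcal E[\xi'|\mathcal G]\}=[\xi<\xi']_{\mathcal G}$.*

(iv) *$\mathcal E[\cdot|\mathcal G]$ preserves bounded a.s. convergence.*

(v) *$\mathcal E[\xi|\mathcal G]\le\mathcal E[\xi'|\mathcal G]$ on $A\in\mathcal G$ if and only if $\mathcal E[\xi]\le\mathcal E[\xi'\mathbf 1_C+\xi\mathbf 1_{C^c}]$ for all $C\in\mathcal G|_A$.*

PROOF. Let $\eta,\eta'$ correspond to $\xi,\xi'$. Applying (1.2) and (E2) on $\{\eta>\eta'\}$, or on its intersection with $A$, gives uniqueness, (i) and (ii). If $\xi\le\xi'$, the same argument gives $\xi=\xi'$ on $\{\eta=\eta'\}$. Together with (ii), this proves (iii).

If $\xi_n\to\xi$ monotonically, then $\lim\mathcal E[\xi_n|\mathcal G]$ is comparable with $\eta$ and has the same value under $\mathcal E$, so it equals $\eta$. A general sequence lies between two monotone ones, which proves (iv). In (v), necessity follows from (i) and (ii). For sufficiency take $C=A\cap\{\eta>\eta'\}$. $\square$

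A *$\mathcal G$-Carathéodory function* is a function $F(\omega,x)$ that is $\mathcal G$-measurable in $\omega$ and continuous in $x$. We usually omit $\omega$. Two standard facts will be used.

First, if $\mathsf X$ is Polish, the projection on $\Omega$ of a set in $\mathcal G\otimes\mathcal B(\mathsf X)$ belongs to $\mathcal G$ and carries a measurable selection. Finitely many selected real variables can be made bounded by passing to a non-null subevent. Consequently, a jointly measurable property that holds a.s. at each bounded $\mathcal G$-measurable point of $\mathbf R^k$ holds a.s. at all points simultaneously.

Second, countably many finite $\mathcal G$-measurable variables $X_n$ become integrable after multiplication by one $\mathcal G$-measurable weight $w>0$. Take $w=(1+\sum_n2^{-n}|X_n|/c_n)^{-1}$, where $P(|X_n|>c_n)\le2^{-n}$.

**LEMMA 1.2.** (i) *Let $\Phi:L^\infty(\mathcal G)^k\to L^0(\mathcal G)$ be nondecreasing, local, and a.s. continuous along bounded monotone sequences. Then $\Phi(X)=F(X)$ for a $\mathcal G$-Carathéodory function $F$.*

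(ii) *Let $\mathcal G$ be admissible and $\xi_0,\dots,\xi_k\in L^\infty$. There is a $\mathcal G$-Carathéodory function $F$ such that $F(X)=\mathcal E[\xi_0+\sum_iX_i\xi_i|\mathcal G]$ for all $X\in L^\infty(\mathcal G)^k$. If $\xi_i\ge0$, then $F$ is strictly increasing in $x_i$ on $[\xi_i>0]_{\mathcal G}$ and is independent of $x_i$ elsewhere.*

PROOF. Choose monotone versions of $\Phi(q)$ for $q\in\mathbf Q^k$. Put $F^-(x)=\sup_{q<x}\Phi(q)$ and $F^+(x)=\inf_{q>x}\Phi(q)$, with strict inequality in every coordinate. Approximating $X$ from both sides by simple rational vectors gives $F^-(X)=\Phi(X)=F^+(X)$. By selection, a.s. $F^-\equiv F^+$. This function is both lower and upper semicontinuous, which proves (i).

For (ii), split each $\xi_i$ into its positive and negative parts and apply (i). The last assertion follows from Lemma 1.1(iii) and selection. $\square$

A *$\mathcal J$-utility* is a $\mathcal J$-Carathéodory function $u$ on $\Omega\times\mathbf R$ that is strictly increasing in $x$, with $u(0)=0$ and $u(x)\in L^1$ for every $x$. By Lemma 1.2(i), for each $\mathcal K\subset\mathcal J$ there is a $\mathcal K$-utility $u_{\mathcal K}$ with $u_{\mathcal K}(X)=\mathbf E[u(X)|\mathcal K]$ for $X\in L^\infty(\mathcal K)$.

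**DEFINITION 1.2.** Let $\mathcal I\subset\mathcal J$. We call $\mathcal E$ an *expected utility between $\mathcal I$ and $\mathcal J$* if there is a $\mathcal J$-utility $u$ such that, for $\xi,\xi'\in L^\infty(\mathcal J)$,

$$\mathbf E[u(\xi)|\mathcal I]=\mathbf E[u(\xi')|\mathcal I]\quad\Longrightarrow\quad\mathcal E[\xi]=\mathcal E[\xi'].$$

**LEMMA 1.3.** *In this situation, let $\mathcal I\subset\mathcal K\subset\mathcal J$ and $\xi\in L^\infty(\mathcal J)$. Then (1.2), with $\mathcal K$ in place of $\mathcal G$, is solved by*

$$\eta=u_{\mathcal K}^{-1}\big(\mathbf E[u(\xi)|\mathcal K]\big). \tag{1.3}$$

*In particular, $\mathcal K$ is admissible if $\mathcal J$ is. Also, $\mathcal E$ is an expected utility between $\mathcal I$ and $\mathcal K$.*

PROOF. The variable $\eta$ is well defined and $|\eta|\le\|\xi\|_\infty$. For $A\in\mathcal K$, the variables $u(\eta\mathbf 1_A)$ and $u(\xi\mathbf 1_A)$ have the same conditional expectation given $\mathcal K$, hence given $\mathcal I$. For the last assertion use $u_{\mathcal K}$. $\square$

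We quote two results. Let $F$ be continuous and strictly increasing in each variable on a product of $k\ge2$ open intervals. Call $F$ *additive* if there are continuous strictly increasing functions $V_i$ with

$$F(x)\le F(x')\iff\sum_iV_i(x_i)\le\sum_iV_i(x_i').$$

Say that coordinate $i$ *cancels* if, whenever $x_i=x_i'$, the truth of $F(x)\le F(x')$ does not depend on this common value.

**PROPOSITION 1.1** ([6, 9]; [16], Theorem III.4.1).

(i) *The $V_i$ are unique up to additive constants and a common positive factor.*

(ii) *If $k\ge3$ and all coordinates but at most one cancel, then $F$ is additive.*

(iii) *If $k=2$, then $F$ is additive provided it satisfies the hexagon condition: the equalities*

$$F(s_0,t_1)=F(s_1,t_0),\qquad F(s_0,t_2)=F(s_1,t_1)=F(s_2,t_0) \tag{1.4}$$

*imply $F(s_1,t_2)=F(s_2,t_1)$.*

Debreu's theorem gives (ii) when all coordinates cancel. If coordinate 1 is the possible exception, Gorman's theorem applied to the overlapping separable groups $\{1,2\}$ and $\{1,3,\dots,k\}$ shows that it cancels too.

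**PROPOSITION 1.2** (Kreps–Yan; [7], Section 5.2). *Let $\mathcal C\subset L^\infty$ be a convex cone, closed under bounded a.s. convergence, with $-L^\infty_+\subset\mathcal C$ and $\mathcal C\cap L^\infty_+=\{0\}$. Then there is $q\in L^1$ with $q>0$ and $\mathbf E[qk]\le0$ for all $k\in\mathcal C$.*

## 2. Separation lemma for conditional nonlinear expectations

For a pair $(\mathcal G,\mathcal H)$ of $\sigma$-fields, define $M\in\mathcal G$ and $N\in\mathcal H$ by the essential unions

$$M^c=\bigcup_{B\in\mathcal H}\{0<P(B|\mathcal G)<1\},\qquad N^c=\bigcup_{A\in\mathcal G}\{0<P(A|\mathcal H)<1\}.$$

Countably many terms suffice in each union. The event $M$ is the largest one in $\mathcal G$ with $\mathcal H|_M\subset\mathcal G|_M$. On it, an observer of $\mathcal G$ knows everything that an observer of $\mathcal H$ knows. The event $N$ has the symmetric meaning.

**DEFINITION 2.1.** The pair is *locally nested* if $M\cup N=\Omega$. It is *reduced* if $\mathcal G|_M=\mathcal H|_M$ and $\mathcal G|_N=\mathcal H|_N$. Its *reduction* is the pair

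$$\mathcal G'=\mathcal G\cap\mathcal H^M,\qquad\mathcal H'=\mathcal H\cap\mathcal G^N.$$

The reduction discards only the surplus information of $\mathcal G$ on $M$ and of $\mathcal H$ on $N$. Any pair with $M=N=\varnothing$ is reduced. Examples are two nontrivial independent $\sigma$-fields, and the $\sigma$-fields of two Brownian motions with constant correlation in $(-1,1)$.

**LEMMA 2.1** (Separation Lemma). *Let $\mathcal G,\mathcal H$ be admissible, let $B\in\mathcal H$ with $B\subset N^c$, and let $\xi,\xi'\in L^\infty$. Then the event*

$$S(y)=\big\{\mathcal E[\xi\mathbf 1_{B^c}+y\mathbf 1_B|\mathcal G]\le\mathcal E[\xi'\mathbf 1_{B^c}+y\mathbf 1_B|\mathcal G]\big\}$$

*does not depend on $y\in L^\infty$.*

PROOF. The map $S$ has three properties.

(a) If $y=y'$ on $A\in\mathcal G$, then $S(y)\cap A=S(y')\cap A$.

(b) If $y\sim_{\mathcal H}y'$, then $S(y)=S(y')$.

(c) If $y_n\to y$ boundedly a.s., then $\bigcap_nS(y_n)\subset S(y)$.

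Here (a) and (c) follow from Lemma 1.1(ii) and (iv). By Lemma 1.1(v), $S(y)$ is determined by the numbers $\mathcal E[\zeta\mathbf 1_{B^c}+y\mathbf 1_B]$, $\zeta\in L^\infty$. Since $B\in\mathcal H$, these depend on $y$ only through $\mathcal E[y|\mathcal H]$. This proves (b).

Let $A\in\mathcal G$ and suppose that $y=y'$ off $[A^c]_{\mathcal H}$. We claim that

$$S(y)\cap A=S(y')\cap A. \tag{2.1}$$

Let $\phi(s,r)$ be the Carathéodory version of $\mathcal E[(y+s(y'-y))\mathbf 1_A+r\mathbf 1_{A^c}|\mathcal H]$. Let $H_k\in\mathcal H$ be the part of $[A^c]_{\mathcal H}$ on which

$$\phi(s',-1)\le\phi(s,0)\le\phi(s',1)\qquad\text{for all }s,s'\in[0,1]\text{ with }|s-s'|\le1/k.$$

On $[A^c]_{\mathcal H}$, the function $\phi$ is continuous and strictly increasing in $r$. By compactness, $H_k\uparrow[A^c]_{\mathcal H}$.

Fix $k$ and put $y_j=y+(j/k)(y'-y)\mathbf 1_{H_k}$ for $0\le j\le k$. The intermediate value theorem gives $\mathcal H$-measurable $r_j$ with values in $[-1,1]$, vanishing off $H_k$, such that

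$$y_j\mathbf 1_A\sim_{\mathcal H}y_{j+1}\mathbf 1_A+r_j\mathbf 1_{A^c}.$$

By (a) and (b), $S(y_j)\cap A=S(y_{j+1})\cap A$. Hence $S(y)\cap A\subset S(y+(y'-y)\mathbf 1_{H_k})$ for every $k$. Property (c) gives one inclusion in (2.1), and symmetry gives the other.

Applying (2.1) to both $A$ and $A^c$, we see that $S(y)$ is unchanged when $y$ is modified on $\{0<P(A|\mathcal H)<1\}$. Countably many such events cover $B$. Given arbitrary $y,y'$, change $y$ into $y'$ on these events one at a time. As $S(y)$ depends only on $y\mathbf 1_B$, (c) gives $S(y)\subset S(y')$. Symmetry completes the proof. $\square$

**LEMMA 2.2.** *Under the assumptions of Lemma 2.1, $\mathcal G^D$ is admissible for $D=B^c$.*

PROOF. Given $\xi$, Lemma 1.2 and the intermediate value theorem give $X\in L^\infty(\mathcal G)$ with $X\mathbf 1_D\sim_{\mathcal G}\xi\mathbf 1_D$. By locality and Lemma 2.1,

$$X\mathbf 1_{A\cap D}+y\mathbf 1_B\sim_{\mathcal G}\xi\mathbf 1_{A\cap D}+y\mathbf 1_B\qquad(A\in\mathcal G,\ y\in L^\infty).$$

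If $C\in\mathcal G^D$, choose $A$ with $A\cap D=C\cap D$ and take $y=\xi\mathbf 1_C$. This shows that $\eta=X\mathbf 1_D+\xi\mathbf 1_B$ satisfies $\mathcal E[\eta\mathbf 1_C]=\mathcal E[\xi\mathbf 1_C]$. $\square$

**PROPOSITION 2.1.** *The pair $(\mathcal G',\mathcal H')$ is reduced, and $\mathcal G'\cap\mathcal H'=\mathcal G\cap\mathcal H$. If $\mathcal G,\mathcal H$ are admissible, so are $\mathcal G',\mathcal H'$.*

PROOF. The identity for the intersections is immediate. Let $N'$ be the event $N$ of the pair $(\mathcal G',\mathcal H')$. For $A\in\mathcal G$ we have $A\setminus M\in\mathcal G'$, so $A\cap(N'\setminus M)\in\mathcal H$. Therefore $N'\setminus M\subset N$.

Given $B\in\mathcal H'$, choose $A\in\mathcal G$ with $A\cap N=B\cap N$. Then $(A\setminus M)\cup(B\cap M)$ belongs to $\mathcal G'$ and agrees with $B$ on $N'$. Thus $\mathcal G'|_{N'}=\mathcal H'|_{N'}$. By symmetry, the pair is reduced.

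Now let $\mathcal G,\mathcal H$ be admissible. By Lemma 2.2, so is $\mathcal G^N$. The variable $\mathcal E[\mathcal E[\xi|\mathcal H]|\mathcal G^N]$ has the form $X\mathbf 1_N+\mathcal E[\xi|\mathcal H]\mathbf 1_{N^c}$ with $X\in L^\infty(\mathcal G)$. It is therefore $\mathcal H'$-measurable, and it satisfies (1.2) on $\mathcal H'$. The case of $\mathcal G'$ is symmetric. $\square$

## 3. Nonlinear expectations consistent with two $\sigma$-fields

**THEOREM 3.1** (Rigidity). *Let (E1)–(E3) hold, and let $(\mathcal G,\mathcal H)$ be a reduced pair with $\mathcal G\vee\mathcal H=\mathcal F$. The following are equivalent:*

(i) *$\mathcal G$ and $\mathcal H$ are admissible.*

(ii) *Every $\sigma$-field containing $\mathcal G\cap\mathcal H$ is admissible.*

(iii) *$\mathcal E$ is an expected utility between $\mathcal G\cap\mathcal H$ and $\mathcal F$.*

*In this case all these conditional expectations are given by (1.3), with the same $u$.*

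Lemma 1.3 gives (iii) $\Rightarrow$ (ii), and (ii) contains (i). In Sections 3.1–3.3 we assume the hypotheses of the theorem together with (i), and prove (iii).

### 3.1. Exchanges between the two $\sigma$-fields

For fixed $A\in\mathcal G$ and $B\in\mathcal H$, write

$$\langle x,y,z\rangle=x\mathbf 1_{A\setminus B}+y\mathbf 1_{A\cap B}+z\mathbf 1_{B\setminus A}\qquad(x,y,z\in L^\infty).$$

By locality, the relation $\langle x,y,z\rangle\sim_{\mathcal G}\langle x',y',z\rangle$ does not depend on $z$. We abbreviate it to $(x,y)\sim_{\mathcal G}(x',y')$. Similarly, $(y,z)\sim_{\mathcal H}(y',z')$ means that $\langle x,y,z\rangle\sim_{\mathcal H}\langle x,y',z'\rangle$ for one, and hence every, $x$.

**LEMMA 3.1.** (i) *If $(x,y)\sim_{\mathcal G}(x',y')$ and $(y,0)\sim_{\mathcal H}(y',z)$, then $\mathcal E\langle x,y,z\rangle=\mathcal E\langle x',y,0\rangle$.*

(ii) *Let $y^*\in L^\infty$. There are increasing events $H_n\in\mathcal H$, covering $B\cap[A^c]_{\mathcal H}$, with the following property. If $y,y'$ are within $1/n$ of $y^*$ and agree on $(A\cap B)\setminus H_n$, then $(y,0)\sim_{\mathcal H}(y',z)$ for some $z\in L^\infty$.*

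*Symmetrically, there are increasing events $G_n\in\mathcal G$, covering $A\cap[B^c]_{\mathcal G}$, for which the conclusion is $(0,y)\sim_{\mathcal G}(x,y')$ for some $x\in L^\infty$.*

PROOF. In (i), both sides equal $\mathcal E\langle x',y',z\rangle$. For (ii), put $h(y,z)=\mathcal E[\langle0,y,z\rangle|\mathcal H]$ and

$$H_n=\{h(y^*+\tfrac1n,-1)\le h(y^*-\tfrac1n,0)\}\cap\{h(y^*+\tfrac1n,0)\le h(y^*-\tfrac1n,1)\}.$$

These events increase, and they cover $B\cap[A^c]_{\mathcal H}$ by Lemma 1.1(iii) and (iv). On $H_n$ we have $h(y',-1)\le h(y,0)\le h(y',1)$. Choose an $\mathcal H$-measurable $z$ there by the intermediate value theorem, and put $z=0$ elsewhere. $\square$

### 3.2. A utility for each $\sigma$-field

**PROPOSITION 3.1.** *There is an $\mathcal F$-utility $u$ such that*

$$u_{\mathcal G}(\mathcal E[\xi|\mathcal G])=\mathbf E[u(\xi)|\mathcal G]\qquad\text{for all }\xi\in L^\infty. \tag{3.1}$$

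PROOF. Consider finite $\mathcal H$-measurable partitions $\pi=(B_0,\dots,B_k)$ of $\Omega$ with $B_0=N$. As $\pi$ varies, the events $\bigcup_i(A_i\cap B_i)$ with $A_i\in\mathcal G$ form an algebra $\mathcal A$. It contains $\mathcal G$, and it contains $\mathcal H$ because $\mathcal H|_N=\mathcal G|_N$. Hence it generates $\mathcal F$.

Let $F_\pi(x)$ be the Carathéodory version of $\mathcal E[\sum_ix_i\mathbf 1_{B_i}|\mathcal G]$. Call $B_i$ *active* at $\omega$ if $\omega\in[B_i]_{\mathcal G}$. Steps 1 and 2 show that $F_\pi(\omega,\cdot)$ is a.s. additive in the active coordinates whenever there are at least two of them.

*Step 1: three active cells.* By Lemma 2.1 and selection, a.s. every coordinate $i\ge1$ cancels. Proposition 1.1(ii) gives additivity wherever at least three cells are active.

Let $\Omega_3\in\mathcal G$ be the essential union, over all partitions, of the events on which at least three cells are active. At almost every point of $\Omega_3$, a given $\pi$ has a refinement, from a fixed countable list, with at least three active cells. Equating coordinates in that refinement shows that $F_\pi$ is additive there as well.

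*Step 2: two active cells.* Let $A\in\mathcal G$ be an event disjoint from $\Omega_3$ on which two given cells of $\pi$ are active. Let $B$ be one of them, different from $N$. On $A$, the function $F_\pi$ reduces to the Carathéodory version $F(s,t)$ of $\mathcal E[s\mathbf 1_{B^c}+t\mathbf 1_B|\mathcal G]$.

For $H\in\mathcal H$, the cells $B\cap H$ and $B\setminus H$ are never both active on $A$. So $H$ agrees with $[B\cap H]_{\mathcal G}$ on $A\cap B$, and therefore

$$\mathcal F|_{A\cap B}=\mathcal G|_{A\cap B}. \tag{3.2}$$

Call $\omega\in A$ *bad* if, for some $t^*$, the hexagon condition fails on every strip $\mathbf R\times(t^*-1/n,t^*+1/n)$.

If $\omega$ is not bad, then $F$ is additive on a strip around each horizontal line. Normalize $V_1(0)=0$ and $V_1(1)=1$. By Proposition 1.1(i), $V_1$ is the same on all these strips, and the functions $V_2$ can be patched together by adding constants. We obtain $V(s,t)=V_1(s)+V_2(t)$ on $\mathbf R^2$, and $F$ is locally constant on each level set of $V$. These level sets are continuous graphs over intervals, so $F$ is constant on each of them. Each one meets the diagonal, on which both $F$ and $V$ are strictly increasing. Thus $F$ is additive.

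Suppose that the bad points form a non-null event, and replace $A$ by this event. Select $\mathcal G$-measurable $t^*$ and $s_i^n,t_i^n$, for $i=0,1,2$ and $n\ge1$, that violate the hexagon condition and satisfy $|t_i^n-t^*|<1/n$. Shrinking $A$, assume that $t^*$ is bounded.

Since $A\cap B\subset N^c$, there is $A_1\in\mathcal G$ such that $A\cap B\cap A_1\cap[A_1^c]_{\mathcal H}$ is non-null. By (3.2), we can therefore shrink $A$ inside $A_1$ so that $A\cap B\subset[A^c]_{\mathcal H}$.

Apply Lemma 3.1(ii) with $y^*=t^*\mathbf 1_A$. Fix $n$ such that $H_n\cap A\cap B$ is non-null, and drop the superscript $n$. By (3.2), there is a non-null $A'\in\mathcal G|_A$ with $A'\cap B\subset H_n$, on which the $s_i$ are bounded and $F(s_1,t_2)-F(s_2,t_1)$ has a constant nonzero sign. Off $A'$, redefine $s_i=0$ and $t_i=y^*$. Then (E2) gives

$$\mathcal E\langle s_1,t_2,0\rangle\ne\mathcal E\langle s_2,t_1,0\rangle. \tag{3.3}$$

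By (1.4) and Lemma 3.1(ii), for some $z$ we have

$$(s_0,t_1)\sim_{\mathcal G}(s_1,t_0),\qquad(s_0,t_2)\sim_{\mathcal G}(s_1,t_1)\sim_{\mathcal G}(s_2,t_0),\qquad(t_1,0)\sim_{\mathcal H}(t_0,z). \tag{3.4}$$

Lemma 3.1(i) now yields

$$\mathcal E\langle s_0,t_1,z\rangle=\mathcal E\langle s_1,t_1,0\rangle=\mathcal E\langle s_0,t_2,0\rangle. \tag{3.5}$$

We localize this identity. Let $H\subset B$ be the event on which $\mathcal E[\langle0,t_1,z\rangle|\mathcal H]>\mathcal E[\langle0,t_2,0\rangle|\mathcal H]$. By (3.2), some $G\in\mathcal G$ agrees with $H$ on $A\cap B$. Replace every $(s_i,t_i)$ by $(s_1,t_1)$ off $G$, and replace $z$ by $0$ off $H$. By locality, (3.4) holds for the modified data, and hence so does (3.5). The two outer variables in (3.5) now agree off $H$, and their $\mathcal H$-conditional expectations are strictly ordered on $H$. So $H$ is null. The reverse inequality is excluded in the same way.

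Thus the original data satisfy $(t_1,z)\sim_{\mathcal H}(t_2,0)$. Using Lemma 3.1(i) once more,

$$\mathcal E\langle s_1,t_2,0\rangle=\mathcal E\langle s_1,t_1,z\rangle=\mathcal E\langle s_2,t_1,0\rangle.$$

This contradicts (3.3), so the bad points form a null set.

*Step 3: integral representation.* Note that $F_\pi(c,\dots,c)=c$. Wherever at least two cells are active, there are therefore unique continuous functions $V_i$, strictly increasing for active cells and zero for the others, such that

$$U_\pi(F_\pi(x))=\sum_iV_i(x_i),\qquad U_\pi:=\sum_iV_i,\qquad V_i(0)=0,\qquad U_\pi(1)=1. \tag{3.6}$$

They are $\mathcal G$-measurable, by selection in $C(\mathbf R)^{k+1}$. By uniqueness, $U_\pi$ is unchanged on this event when $\pi$ is refined. Hence the $U_\pi$ can be patched into one strictly increasing $\mathcal G$-Carathéodory function $U$ on the essential union of these events. Put $U(x)=x$ elsewhere.

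Where only $B_i$ is active, $F_\pi(x)=x_i$. So $U(F_\pi(x))=\sum_iV_i(x_i)$ holds there too, with $V_i=U$ and the other $V_j$ equal to zero. Multiply $U$ and the $V_i$ by a positive $\mathcal G$-measurable weight so that every $U(x)$ is integrable.

Put $\Phi(\xi)=U(\mathcal E[\xi|\mathcal G])$. By (3.6),

$$\Phi(\xi)=\Phi(\xi\mathbf 1_D)+\Phi(\xi\mathbf 1_{D^c})$$

for $\mathcal A$-simple $\xi$ and $D\in\mathcal A$. Lemma 1.1(iv) extends this to all $\xi\in L^\infty$ and $D\in\mathcal F$. By the same continuity, $D\mapsto\mathbf E[\Phi(\xi\mathbf 1_D)]$ is a finite signed measure, and it is absolutely continuous with respect to $P$.

Let $\varphi(\xi)$ be its density. The map $\varphi$ is local and nondecreasing, and it is continuous along bounded monotone sequences. By (E2), $\varphi(x)<\varphi(x')$ a.s. for constants $x<x'$. Lemma 1.2(i) gives a utility $u$ with $\varphi(\xi)=u(\xi)$. For $A\in\mathcal G$,

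$$\mathbf E[u(\xi)\mathbf 1_A]=\mathbf E[\Phi(\xi\mathbf 1_A)]=\mathbf E[\Phi(\xi)\mathbf 1_A].$$

Thus $\mathbf E[u(\xi)|\mathcal G]=\Phi(\xi)$. Taking $\xi$ constant gives $u_{\mathcal G}=U$, and (3.1) follows. $\square$

### 3.3. Matching the two utilities

By symmetry, some utility $v$ satisfies (3.1) with $\mathcal H$ in place of $\mathcal G$. Since $\mathcal F|_M=\mathcal G|_M$, every utility satisfies (3.1) on $M$. We may therefore replace $u$ by $v$ on $M$, and then $v$ by $u$ on $N$.

**PROPOSITION 3.2.** *There is a random variable $a>0$ such that, a.s., $v(x)=a\,u(x)$ for all $x$.*

PROOF. On $M\cup N$ take $a=1$. The complement is covered by countably many events

$$A\cap B\cap[A^c]_{\mathcal H}\cap[B^c]_{\mathcal G}\qquad(A\in\mathcal G,\ B\in\mathcal H).$$

Since $u(0)=v(0)=0$, it suffices to show that $v\circ u^{-1}$ is a.s. affine on each of them.

Suppose this fails on a non-null subevent $C$. A continuous function on an interval that is not affine violates the midpoint equation in every neighbourhood of some point. So on $C$ we can select $y^*$, and $t_0^n,t_1^n,t_2^n$ within $1/n$ of $y^*$, such that

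$$u(t_0^n)+u(t_2^n)=2u(t_1^n),\qquad\delta_n:=2v(t_1^n)-v(t_0^n)-v(t_2^n)\ne0.$$

Shrink $C$ so that $y^*$ is bounded, and put $y^*=0$ off $C$. Let $G_n,H_n$ be as in Lemma 3.1(ii). Fix a large $n$, and shrink $C$ to a non-null subset of $G_n\cap H_n$ on which $\delta_n$ has constant sign. Put $t_i=t_i^n$ on $C$ and $t_i=y^*$ elsewhere.

There are $x,z$ with $(0,t_1)\sim_{\mathcal G}(x,t_0)$ and $(t_1,0)\sim_{\mathcal H}(t_0,z)$. As $u(t_2)-u(t_1)=u(t_1)-u(t_0)$, the first relation and (3.1) give $(0,t_2)\sim_{\mathcal G}(x,t_1)$. By Lemma 3.1(i),

$$\mathcal E\langle0,t_1,z\rangle=\mathcal E\langle x,t_1,0\rangle=\mathcal E\langle0,t_2,0\rangle.$$

On the other hand, the second relation gives

$$\mathbf E\big[v(\langle0,t_1,z\rangle)-v(\langle0,t_2,0\rangle)\,\big|\,\mathcal H\big]=\mathbf E[\delta_n\mathbf 1_C|\mathcal H].$$

The right side has one sign and is not a.s. zero. Hence the two variables have ordered and distinct images under $\mathcal E[\cdot|\mathcal H]$. This contradicts (E2). $\square$

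It remains to split $a$ into a $\mathcal G$-measurable factor and an $\mathcal H$-measurable factor.

PROOF OF THEOREM 3.1. Put $\mathcal I=\mathcal G\cap\mathcal H$ and $d_n=u(n)-u(-n)$. For random variables $0\le f\le1$, define

$$\Psi_n(f)=\mathcal E\big[u^{-1}(u(-n)+d_nf)\big].$$

The functional $\Psi_n$ is strictly increasing and continuous under a.s. convergence. By Propositions 3.1 and 3.2, it depends on $f$ only through $\mathbf E[d_nf|\mathcal G]$, and also only through $\mathbf E[ad_nf|\mathcal H]$.

Let $O$ be the norm interior of $\{0\le f\le1\}$ in $L^\infty$, and put

$$\mathcal C_n=\{k\in L^\infty:\Psi_n(f+tk)\le\Psi_n(f)\text{ whenever }t\ge0\text{ and }f,\ f+tk\in O\}.$$

A closed segment in $O$ has positive distance from the complement of $O$. It therefore suffices to verify the inequality on sufficiently short pieces of each segment. A short step $t(k_1+k_2)$ can be taken within $O$ as a step $tk_1$ followed by a step $tk_2$. If $k_j\to k$ boundedly a.s., a short step $tk$ is the limit of the steps $tk_j$, all of which stay in $O$. Thus $\mathcal C_n$ is a convex cone closed under bounded a.s. convergence.

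By strict monotonicity, $\mathcal C_n$ contains $-L^\infty_+$ and meets $L^\infty_+$ only at $0$. Let $q_n>0$ be given by Proposition 1.2. The cone contains the linear spaces

$$\{k:\mathbf E[d_nk|\mathcal G]=0\},\qquad\{k:\mathbf E[ad_nk|\mathcal H]=0\},$$

so $q_n$ annihilates both. Let $Q_n$ be the probability with density proportional to $d_n$. Testing with $k=f-\mathbf E_{Q_n}[f|\mathcal G]$ shows that $w_n:=q_n/d_n$ is $\mathcal G$-measurable. In the same way, $w_n/a$ is $\mathcal H$-measurable.

It follows that $w_1/w_n$ is $\mathcal I$-measurable, so

$$\mathbf E[w_1d_n|\mathcal I]=(w_1/w_n)\,\mathbf E[q_n|\mathcal I]<\infty.$$

Choose an $\mathcal I$-measurable $w>0$ such that all $ww_1d_n$ are integrable. The utility

$$ww_1u=w(w_1/a)\,v$$

is a $\mathcal G$-measurable multiple of $u$ and an $\mathcal H$-measurable multiple of $v$. It therefore satisfies (3.1) for both $\sigma$-fields. Rename it $u$, and redefine $d_n,\Psi_n,Q_n$ accordingly.

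Now $\Psi_n$ is invariant under both $\mathbf E_{Q_n}[\cdot|\mathcal G]$ and $\mathbf E_{Q_n}[\cdot|\mathcal H]$. By von Neumann's theorem, the alternating products of these projections converge strongly in $L^2(Q_n)$ to $\mathbf E_{Q_n}[\cdot|\mathcal I]$. Passing to an a.s. convergent subsequence, we get

$$\Psi_n(f)=\Psi_n\big(\mathbf E_{Q_n}[f|\mathcal I]\big).$$

Apply this to $f=(u(\xi)-u(-n))/d_n$, where $|\xi|\le n$. It shows that $\mathcal E[\xi]$ depends only on $\mathbf E[u(\xi)|\mathcal I]$. Since $n$ is arbitrary, (iii) follows. $\square$

### 3.4. Arbitrary pairs

**THEOREM 3.2.** *Let (E1)–(E3) hold, and let $\mathcal G,\mathcal H$ be any admissible $\sigma$-fields. Then $\mathcal G\cap\mathcal H$ is admissible, and $\mathcal E$ is an expected utility between $\mathcal G\cap\mathcal H$ and $\mathcal G'\vee\mathcal H'$. Unless the pair is locally nested, both $\mathcal G'$ and $\mathcal H'$ strictly contain $\mathcal G\cap\mathcal H$.*

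PROOF. By Proposition 2.1, Theorem 3.1 applies to $(\mathcal G',\mathcal H')$ and the restriction of $\mathcal E$ to $L^\infty(\mathcal G'\vee\mathcal H')$. Applying (1.3) to $\mathcal E[\xi|\mathcal G']$ shows that $\mathcal G\cap\mathcal H$ is admissible. Finally, if $\mathcal G'\subset\mathcal H$, then $A\setminus M\in\mathcal H$ for all $A\in\mathcal G$, so $M^c\subset N$. The case $\mathcal H'\subset\mathcal G$ is symmetric. $\square$

**REMARK 3.1.** When $\mathcal G\cap\mathcal H$ is trivial, the equivalence of (ii) and (iii) in Theorem 3.1 is Theorem 2 of [3]. The new implication is that (i) suffices.

**REMARK 3.2.** The reduction cannot be omitted. On $\Omega=\{1,2,3,4\}$, take

$$\mathcal E[x]=\tfrac13\big(\tfrac23\max(x_1,x_2)+\tfrac13\min(x_1,x_2)+x_3+x_4\big).$$

The partitions $\{1,2,3\},\{4\}$ and $\{1\},\{2\},\{3,4\}$ are admissible, have trivial intersection and generate $\mathcal F$. Yet $\mathcal E$ is not an expected utility on $\mathcal F$, by Proposition 5.1 below. The reduction merges the points $1$ and $2$.

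Strict monotonicity is also needed: the maximum on a finite space can be conditioned on every $\sigma$-field.

## 4. Uniqueness of the filtration for $g$-expectations

Let $(\mathcal F_t)_{t\in[0,T]}$ be a right-continuous filtration with $\mathcal F_0$ trivial and $\mathcal F_T=\mathcal F$. Stopping times take values in $[0,T]$.

### 4.1. Optional stopping and its converse

**LEMMA 4.1.** *The intersection of a decreasing sequence of admissible $\sigma$-fields $\mathcal G_n$ is admissible. If $\mathcal E$ is consistent with $(\mathcal F_t)$, then $\mathcal F_\tau$ is admissible for every stopping time $\tau$.*

PROOF. We adapt the classical Andersen–Jessen argument. Put $Y_n=\mathcal E[\xi|\mathcal G_n]$. For $a<b$, let

$$D=\{\liminf Y_n<a<b<\limsup Y_n\},\qquad D_m=D\cap\{\min_{n\le m}Y_n<a\}.$$

Split $D_m$ according to the largest $n\le m$ with $Y_n<a$. The $n$th piece belongs to $\mathcal G_n$. By Lemma 1.1(ii), we may replace $\xi$ by $Y_n$ on these pieces one at a time. This gives $\mathcal E[\xi\mathbf 1_{D_m}]\le\mathcal E[a\mathbf 1_{D_m}]$, and in the limit $\mathcal E[\xi\mathbf 1_D]\le\mathcal E[a\mathbf 1_D]$. Similarly $\mathcal E[\xi\mathbf 1_D]\ge\mathcal E[b\mathbf 1_D]$, so $D$ is null. Thus $Y_n$ converges a.s., and its limit satisfies (1.2) on $\bigcap_n\mathcal G_n$.

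If $\tau$ takes finitely many values, the same replacement shows that $\sum_t\mathbf 1_{\{\tau=t\}}\mathcal E[\xi|\mathcal F_t]$ satisfies (1.2) on $\mathcal F_\tau$. A general $\tau$ is a decreasing limit of such times. $\square$

**LEMMA 4.2.** *If $(\mathcal F_t,\mathcal H)$ is locally nested for every $t$, then $\mathcal F_{\tau-}\subset\mathcal H\subset\mathcal F_\tau$ for some stopping time $\tau$.*

PROOF. Let $M_t,N_t$ be the events of the pair $(\mathcal F_t,\mathcal H)$, and put $\tau(\omega)=\inf\{r\in\mathbf Q\cap[0,T):\omega\in M_r\}\wedge T$. For $B\in\mathcal H$,

$$B\cap\{\tau<t\}=\bigcup_{r<t}(B\cap M_r)\in\mathcal F_t.$$

So $\tau$ is a stopping time and $\mathcal H\subset\mathcal F_\tau$. For rational $r$ and $A\in\mathcal F_r$, the event $A\cap\{r<\tau\}$ belongs to $\mathcal F_r$ and is contained in $M_r^c\subset N_r$. Hence it belongs to $\mathcal H$. These events generate $\mathcal F_{\tau-}$. $\square$

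For the rest of this section the filtration is Brownian. Then $\mathcal F_{\tau-}=\mathcal F_\tau$. Moreover, $\mathcal F_\sigma\subset\mathcal F_\tau$ implies $\sigma\le\tau$, because it gives $W_\sigma=\mathbf E[W_\sigma|\mathcal F_\tau]=W_{\sigma\wedge\tau}$.

**THEOREM 4.1** (Converse of optional stopping). *Let $\mathcal E$ satisfy (E1)–(E3) and be consistent with the Brownian filtration. The following are equivalent:*

(i) *There are no stopping times $\sigma\le\theta$ with $P(\sigma<\theta)>0$ such that $\mathcal E$ is an expected utility between $\mathcal F_\sigma$ and $\mathcal F_\theta$.*

(ii) *The admissible $\sigma$-fields are exactly the $\mathcal F_\tau$, where $\tau$ is a stopping time.*

(iii) *The filtrations with which $\mathcal E$ is consistent are exactly the $(\mathcal F_{\tau_s})_s$, where $(\tau_s)$ is a nondecreasing family of stopping times.*

PROOF. Each $\sigma$-field occurs in some two-step filtration. Hence the preceding observation shows that (ii) and (iii) are equivalent.

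The other two implications share a construction. Let $\sigma$ be a stopping time and $D\notin\mathcal F_\sigma$ an event. Put $m_s=P(D|\mathcal F_s)$, $A_0=\{0<m_\sigma<1\}$ and

$$\nu=\inf\{s\ge\sigma:m_s(1-m_s)\le\tfrac12m_\sigma(1-m_\sigma)\}.$$

The event $A_0$ is non-null. On it, $0<m_\nu<1$ and $m_\nu\ne m_\sigma$. Off it, $\nu=\sigma$. We have

$$\mathcal F_\nu\cap(\mathcal F_\sigma)^D=\mathcal F_\sigma\ne\mathcal F_\nu. \tag{4.1}$$

Indeed, suppose $C\in\mathcal F_\nu$ and $C\cap D=C'\cap D$ with $C'\in\mathcal F_\sigma$. Conditioning on $\mathcal F_\nu$ gives $\mathbf 1_Cm_\nu=\mathbf 1_{C'}m_\nu$. So $C=C'$ on $A_0$, and hence $C\in\mathcal F_\sigma$.

(i) $\Rightarrow$ (ii). Let $\mathcal H$ be admissible. By Lemmas 4.1 and 4.2, it suffices to show that each pair $(\mathcal F_t,\mathcal H)$ is locally nested. Suppose one is not. Then some $B\in\mathcal H$ with $B\subset N_t^c$ lies outside $\mathcal F_t$, since otherwise $N_t^c\subset M_t$. Put $D=B^c$ and $\sigma=t$. By Lemma 2.2, $\mathcal K=(\mathcal F_t)^D$ is admissible.

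Consider the pair $(\mathcal F_\nu,\mathcal K)$. Its event $M$ is disjoint from $A_0$, because $D\in\mathcal K$. Hence $\mathcal F_\nu|_M=\mathcal F_t|_M\subset\mathcal K|_M$, and the reduction leaves $\mathcal F_\nu$ unchanged. By Theorem 3.2, Lemma 1.3 and (4.1), $\mathcal E$ is an expected utility between $\mathcal F_t$ and $\mathcal F_\nu$. This contradicts (i).

(ii) $\Rightarrow$ (i). Suppose $\sigma,\theta$ violate (i), and choose $D\in\mathcal F_\theta\setminus\mathcal F_\sigma$. By Lemma 1.3, the $\sigma$-field generated by $\mathcal F_\sigma$ and $D$ is admissible. If it equals $\mathcal F_\tau$, then $\sigma\le\tau$ and $m_\tau=\mathbf 1_D$, so $\nu\le\tau$. This gives $\mathcal F_\nu\subset\mathcal F_\tau\subset(\mathcal F_\sigma)^D$, contrary to (4.1). $\square$

**REMARK 4.1.** Theorem 3.2 and Lemma 4.2 also apply to filtrations with jumps. Suppose that $\mathcal E$ is consistent with $(\mathcal F_t)$ and is not an expected utility between any two distinct admissible $\sigma$-fields. Then each admissible $\sigma$-field lies between $\mathcal F_{\tau-}$ and $\mathcal F_\tau$ for some $\tau$.

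### 4.2. The condition on the generator

Let $g$ be as in Section 1.1, with Lipschitz constant $\mu$. It may be random and may depend on $y$. Call $g$ *linear on* $]\sigma,\theta]$ if there is a progressively measurable process $\beta$ such that, $dP\times dt$-a.e. on this interval, $g(t,y,z)=\beta_t\cdot z$ for all $(y,z)$.

**THEOREM 4.2** (Uniqueness of the filtration). *The following are equivalent:*

(i) *$g$ is linear on no stochastic interval $]\sigma,\theta]$ with $P(\sigma<\theta)>0$.*

(ii) *$\mathcal E_g[\cdot|\mathcal H]$ exists exactly when $\mathcal H=\mathcal F_\tau$ for some stopping time $\tau$.*

(iii) *Every filtration with which $\mathcal E_g$ is consistent is a time change of $(\mathcal F_t)$.*

PROOF. By Theorem 4.1, it suffices to show that $\mathcal E_g$ is an expected utility between $\mathcal F_\sigma$ and $\mathcal F_\theta$ if and only if $g$ is linear on $]\sigma,\theta]$. By path continuity and the proof of Lemma 4.1, the solution of (1.1) satisfies $Y_\tau=\mathcal E_g[\xi|\mathcal F_\tau]$.

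Suppose that $g$ is linear on $]\sigma,\theta]$, so that $|\beta|\le\mu$ there. Let $q$ be the terminal value of the stochastic exponential of $\int\mathbf 1_{]\sigma,\theta]}\beta\cdot dW$. Then $Y_\sigma=\mathbf E[q\xi|\mathcal F_\sigma]$ for $\xi\in L^\infty(\mathcal F_\theta)$. Thus $u(x)=qx$ satisfies Definition 1.2.

Conversely, let $u$ be a utility as in Definition 1.2, and put $u_t=(u)_{\mathcal F_t}$, so that $u_t(x)=\mathbf E[u(x)|\mathcal F_t]$. Apply (1.3) to $Y_\theta$ with $\mathcal K=\mathcal F_{(t\vee\sigma)\wedge\theta}$. For every bounded $\xi$ this gives

$$u_t(Y_t)=\mathbf E[u(Y_\theta)|\mathcal F_t]\qquad\text{on }\{\sigma\le t<\theta\}. \tag{4.2}$$

Fix $t<T$ and real numbers $a,b$. Let $\xi=a$ on $\{W^1_{t+\varepsilon}>W^1_t\}$ and $\xi=b$ elsewhere. Then $Z=0$ after $t+\varepsilon$, and $\mathbf E\int_0^T|Z_s|^2ds$ is bounded uniformly in $\varepsilon$. Therefore, as $\varepsilon\to0$,

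$$\mathbf E\Big|Y_t-\frac{a+b}2\Big|\le\mu\,\mathbf E\int_t^{t+\varepsilon}|Z_s|\,ds\longrightarrow0.$$

Also $Y_\theta=\xi$ on $\{\theta\ge t+\varepsilon\}$, and

$$\mathbf E[u(\xi)|\mathcal F_t]=\mathbf E[u_{t+\varepsilon}(\xi)|\mathcal F_t]\longrightarrow\tfrac12\big(u_t(a)+u_t(b)\big)\quad\text{in }L^1.$$

So (4.2) gives $u_t(\frac{a+b}2)=\frac12(u_t(a)+u_t(b))$ on $\{\sigma\le t<\theta\}$. Let $t$ increase to $\theta$ through the rationals and use the continuity of Brownian martingales. We obtain $u(x)=u(1)x$ on $\{\sigma<\theta\}$.

Write the positive martingale $L_t=u_t(1)$ as $dL=L\beta\cdot dW$. By (4.2), $LY$ is a martingale on $[\sigma,\theta]$. Itô's formula gives

$$g(t,Y_t,Z_t)=\beta_t\cdot Z_t\qquad\text{a.e. on }]\sigma,\theta] \tag{4.3}$$

for every bounded solution of (1.1).

Fix $(y,z)$ and a rational $r$. Let $Y^r=y$ up to time $r$, and afterwards let $dY^r=-g(t,Y^r,z)\,dt+z\cdot dW$. Because $g(t,\cdot,0)=0$, stopping $Y^r$ on leaving $[y-n,y+n]$ produces a bounded solution of (1.1). Letting $n\to\infty$ in (4.3), we get $g(t,Y^r_t,z)=\beta_t\cdot z$ for a.e. $t>r$ in $]\sigma,\theta]$. Finally,

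$$|Y^r_t-y|\le\mu|z|(t-r)+|z|\,|W_t-W_r|.$$

Letting $r\uparrow t$ gives $g(t,y,z)=\beta_t\cdot z$. The Lipschitz property makes the exceptional set independent of $(y,z)$. $\square$

**REMARK 4.2.** The theorem applies to every nonlinear Lipschitz function $g(z)$ with $g(0)=0$, for example $g(z)=\kappa|z|$ with $\kappa\ne0$. Such a $g$-expectation cannot be conditioned on $W_T$, on a nontrivial finite partition, or, when $d\ge2$, on one coordinate of $W$. In [10] the static operator governs the dynamics once the filtration is known. By Theorem 4.2, it also identifies the filtration.

## 5. Time-consistent risk measures

Put $\rho(\xi)=\mathcal E[-\xi]$. This is a monetary risk measure when $\mathcal E$ is translation invariant, that is, when $\mathcal E[\xi+c]=\mathcal E[\xi]+c$. By the argument of [10], Theorem 3.2, which uses only (E1) and (E3), convexity of $\mathcal E$ implies translation invariance. We call $\rho$ *time consistent* for a filtration if $\mathcal E$ is consistent with it. Expressions involving $1/\gamma$ are interpreted by continuity at $\gamma=0$.

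**PROPOSITION 5.1.** *Let $\mathcal E$ be translation invariant and an expected utility between $\mathcal I$ and $\mathcal J$. Then there are a probability $Q\sim P$ and a finite $\mathcal I$-measurable variable $\gamma$ such that (1.3) reads*

$$\eta=\frac1\gamma\log\mathbf E_Q[e^{\gamma\xi}|\mathcal K].$$

PROOF. Restrict $\mathcal E$ to $L^\infty(\mathcal J)$. For $\eta=\mathcal E[\xi|\mathcal I]$ and $A\in\mathcal I$, Lemma 1.1(ii) gives

$$\mathcal E[(\xi+c)\mathbf 1_A]=\mathcal E[\xi\mathbf 1_A-c\mathbf 1_{A^c}]+c=\mathcal E[\eta\mathbf 1_A-c\mathbf 1_{A^c}]+c=\mathcal E[(\eta+c)\mathbf 1_A].$$

So $\mathcal E[\cdot|\mathcal I]$ is translation invariant. It is therefore also represented by the utility $\tilde u(x)=u(x+c)-u(c)$.

Let $D\in\mathcal J$. On $\{0<P(D|\mathcal I)<1\}$, the utilities $u$ and $\tilde u$ give two additive representations of $\mathcal E[s\mathbf 1_D+t\mathbf 1_{D^c}|\mathcal I]$. By Proposition 1.1(i), on this event

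$$\mathbf E[\tilde u(x)\mathbf 1_D|\mathcal I]=\lambda_c\,\mathbf E[u(x)\mathbf 1_D|\mathcal I],\qquad\lambda_c=\frac{u_{\mathcal I}(1+c)-u_{\mathcal I}(c)}{u_{\mathcal I}(1)},$$

and likewise for $D^c$. Let $R\in\mathcal I$ be the essential union of these events. Adding the two identities shows that the displayed one holds on $R$ with $\Omega$ in place of $D$. Hence it holds on $R$ for every $D\in\mathcal J$. By continuity, a.s. on $R$,

$$u(x+c)=u(c)+\lambda_cu(x)\qquad\text{for all }x,c.$$

It follows that $\lambda_{c+c'}=\lambda_c\lambda_{c'}$, so $\lambda_c=e^{\gamma c}$ with $\gamma$ being $\mathcal I$-measurable. Interchanging $x$ and $c$, or using Cauchy's equation where $\gamma=0$, gives $u(x)=q(e^{\gamma x}-1)/\gamma$. Here $0<q\le u(1)-u(-1)$, so $q$ is integrable.

Off $R$ the $\sigma$-fields $\mathcal I$ and $\mathcal J$ coincide, and we may take $q=1$ and $\gamma=0$. Let $dQ/dP$ be proportional to $q$. $\square$

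Theorem 3.1 and Proposition 5.1 give the following result.

**THEOREM 5.1** (Two sources of information). *Let $\rho$ be a monetary risk measure for which (E1)–(E3) hold. Let $(\mathcal G,\mathcal H)$ be a reduced pair of nontrivial $\sigma$-fields, with trivial intersection, that generates $\mathcal F$. The following are equivalent:*

(i) *$\rho$ is time consistent both when $\mathcal G$ is revealed first and when $\mathcal H$ is revealed first.*

(ii) *$\rho$ is time consistent for every filtration.*

(iii) *$\rho(\xi)=\gamma^{-1}\log\mathbf E_Q[e^{-\gamma\xi}]$ for some $Q\sim P$ and $\gamma\in\mathbf R$.*

*Such a $\rho$ is convex exactly when $\gamma\ge0$, and coherent exactly when $\gamma=0$.*

Under law invariance, one admissible $\sigma$-field produces many others. The next theorem does not assume translation invariance.

**THEOREM 5.2** (Law invariance). *Let $(\Omega,\mathcal F,P)$ be a standard atomless probability space, and let $\mathcal E$ be law invariant and satisfy (E1)–(E3). The following are equivalent:*

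(i) *Some $\sigma$-field other than $\mathcal F$ and the trivial one is admissible.*

(ii) *Every $\sigma$-field is admissible.*

(iii) *$\mathcal E[\xi]=u^{-1}(\mathbf E[u(\xi)])$ for a continuous strictly increasing function $u:\mathbf R\to\mathbf R$.*

PROOF. Only (i) $\Rightarrow$ (iii) needs proof. Countable intersections of admissible $\sigma$-fields are admissible, by Theorem 3.2 and Lemma 4.1. Since $L^2$ is separable, the same holds for arbitrary intersections. By law invariance, measure-preserving automorphisms preserve admissibility. Write $\mathcal T$ for the trivial $\sigma$-field.

Let $\mathcal G$ be as in (i). Choose $A\in\mathcal G$ with $p=P(A)\in(0,1)$ and $\mathcal G|_A\ne\mathcal F|_A$. By locality, $\mathcal G^A$ is admissible, with conditional expectation $\mathcal E[\xi|\mathcal G]\mathbf 1_A+\xi\mathbf 1_{A^c}$. Let $\mathcal K$ be the intersection of its images under all automorphisms that fix $A^c$ pointwise.

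Suppose $\mathcal K$ contained a subset of $A$ with probability strictly between $0$ and $p$. By invariance it would contain all subsets of $A$ with that probability. Taking differences, it would contain all sufficiently small subsets of $A$, and hence all of $\mathcal F|_A$. This is impossible, so $\mathcal K=\mathcal T^A$. Thus $\mathcal T^A$ is admissible whenever $P(A)=p$.

An event $C$ with $0<P(C)<\min(p,1-p)$ can be written as $A_1\setminus A_2$ with $P(A_1)=P(A_2)=p$. For the pair $(\mathcal T^{A_1},\mathcal T^{A_2})$ we have $A_2\subset N^c$. Lemma 2.2 with $B=A_2$ shows that $\mathcal T^C$ is admissible. For an arbitrary event $C$, the $\sigma$-field $\mathcal T^C$ is the intersection of the $\mathcal T^{C'}$ over small $C'\subset C$, so it too is admissible.

Take refining partitions $(C_i^n)_{i\le2^n}$, $n\ge2$, into equally likely cells, which together generate $\mathcal F$. Using the complement of each cell as $C$, we see that every coordinate of $x\mapsto\mathcal E[\sum_ix_i\mathbf 1_{C_i^n}]$ cancels. By Proposition 1.1 this function is additive. By symmetry and uniqueness, its normalized components are $V_i=2^{-n}u$, where $u(0)=0$, $u(1)=1$, and $u$ does not depend on $n$. So (iii) holds for step functions over these partitions. Martingale convergence and (E3) extend it to $L^\infty$. $\square$

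**REMARK 5.1.** Kupper and Schachermayer [11] obtain (iii) from consistency with a suitably rich infinite filtration. Beiglböck, Pesenti and Sylvestre [1] treat monetary risk measures on a product filtration with as few as two periods, under weaker regularity assumptions than (E2) and (E3). Bensaid, Dumitrescu, Matoussi and Sabbagh [2] treat quadratic $g$-expectations. Theorem 5.2 places no structural condition on the admissible $\sigma$-field: it may be generated by one event, or may fall short of $\mathcal F$ by one event.
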